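\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\G{\Gamma}
\def\La{\Lambda}
\def\SL{\mathrm{SL}_2(\Z)}
\def\GL{\mathrm{GL}_2}
\def\X{\mathcal X}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\gr{\mathrm{gr}}
\def\Qb{\overline{\Q}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Galois representations with large monodromy]{Galois representations with large unipotent monodromy associated to noncongruence modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Scholl representations detect whether a finite index subgroup $\G$ of $\SL$ is a congruence subgroup, in a weight which does not depend on $\G$. If $\G$ is noncongruence, then after an explicit congruence level is added, its weight $\kappa$ representation has, for all $\ell$ but at most one, a constituent of dimension at least $\kappa-2$ which is irreducible over every number field. Hence $\G$ is congruence if and only if the representation of weight $5$ is potentially of $\GL$-type. In even weight no level need be added if $\G$ has more cusps than its congruence closure. We determine all Jordan blocks of size greater than two in the local monodromy, and show that they occur exactly at the primes of unbounded denominators.
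\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a subgroup of finite index in $\SL$. From its cusp forms of weight $\kappa>2$, Scholl \cite{Sch85} constructed a compatible family of $\ell$-adic Galois representations $W_\kappa(\G)$. When $\G$ is a congruence subgroup, the Hecke operators cut $W_\kappa(\G)$ into Deligne's two-dimensional representations. A noncongruence subgroup has no useful Hecke operators, but its representations sometimes fall into two-dimensional pieces over a number field all the same. This happens in \cite{LLY, ALL, Long}. Atkin, Li, Liu and Long \cite{ALLL} explained it by quaternion multiplication, from which they deduced automorphy and three-term Atkin and Swinnerton-Dyer congruences; see also \cite{LLL}. At the other extreme, Scholl \cite{Sch96, Sch06} exhibited three groups whose representations have large image. One would like to know how far the two-dimensional theory reaches, and whether the Galois representations of an arbitrary noncongruence subgroup reveal that it is not congruence. In this paper we prove that they always do, and that the fixed weight $5$ suffices.
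\smallskip

Our results are as follows. By a constituent we mean one which remains irreducible over every number field. Suppose that $\G$ has more cusps than its congruence closure, counting only regular cusps if $\kappa$ is odd. Then there is a prime $p$ such that, for every $\ell\ne p$, the representation $W_\kappa(\G)$ has a constituent of dimension at least $\kappa-2$ (Corollary \ref{cusps}). This bound is sharp. Every noncongruence subgroup satisfies the hypothesis once it is intersected with $\G(M)$, where $M$ is a suitable multiple of its cusp widths. It follows that \emph{$\G$ is a congruence subgroup if and only if, for every $\ell$, all constituents of $W_5(\G\cap\G(M))$ have dimension at most two}. If all levels are allowed, weight $4$ is enough (Theorem \ref{criterion}). Further, along a suitable cofinal tower of subgroups, the constituents of dimension less than $\kappa-1$ have density zero, uniformly in $\kappa$ (Theorem \ref{density}). In such a tower, therefore, almost no cusp form of weight at least $4$ is accessible through $\GL$.
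\smallskip

The method is local. At a prime $p$ we study the part of the $p$-adic modular curve on which the elliptic curve is a Tate curve. We prove that the Scholl representation is pure at $p$. Its monodromy operator has Jordan blocks of sizes $1$, $2$, $\kappa-2$, $\kappa-1$ and $\kappa$ only, and the last three are counted by the genus, the loops, the ends and the cusps of that region (Theorem \ref{local}). As a consequence, $\G$ has unbounded denominators at a place if and only if the monodromy operator of $W_5(\G\cap\G(M))$ at that place has nonzero square (Theorem \ref{denominators}). The existence of such a place is the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}, which is our one deep global input.

The idea that vanishing cycles produce long Jordan blocks is due to Scholl \cite{Sch96}, who gave a criterion for their existence and verified it for his three groups. The use of determinants to pass from Jordan blocks to constituents is also his \cite{Sch06}; compare \cite{TY}. The positivity arguments in the proof of purity go back to Rapoport and Zink \cite{RZ} and, for congruence subgroups, to Saito \cite{Saito}. We do not prove the automorphy of the large constituents. For a general group we produce one such constituent, and we do not claim that all noncongruence constituents are large.
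\smallskip

In \S2 we collect two lemmas on purity. In \S3 we compute the local monodromy of Scholl representations. In \S4 we combine this with the unbounded denominators theorem; the main results are Theorems \ref{main}, \ref{criterion} and \ref{denominators}. In \S5 we return to the groups of \cite{ALLL} in all weights, discuss sharpness, and prove the density theorem.

\subsection{Notation}
We regard $\Qb$ as a subfield of $\C$. A \emph{place} above $p$ is an embedding $v:\Qb\to\C_p$. Cohomology is geometric and has coefficients in $\La=\Qb_\ell$. Galois representations are representations of $G_K=\mathrm{Gal}(\Qb/K)$ for a number field $K$, which we enlarge whenever convenient. Once the Zariski closure of the image is connected, the irreducible subquotients stay irreducible on every open subgroup of $G_K$; we call them the \emph{constituents}. Adapting a term from \cite{LLL}, we call a representation \emph{potentially of $\GL$-type} if all its constituents have dimension at most two.

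Throughout, $\kappa\ge3$ and $k=\kappa-2$. We put $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. All subgroups $\G$ of $\SL$ have finite index, and $\G^c$ is the smallest congruence subgroup containing $\G$.

\section{Purity of $\ell$-adic Galois representations}

\subsection{Pure representations and their constituents}
Let $F$ be a finite extension of $\Q_p$ with uniformizer $\varpi$, and let $A$ be an $\ell$-adic representation of $G_F$ with $\ell\neq p$. Write $\tau_x$ for the $\Z_\ell(1)$-valued Kummer character of an element $x$. After enlarging $F$, inertia acts on $A$ by $\exp(\tau_\varpi N)$, where $N$ is the nilpotent \emph{monodromy operator}. In all our representations the eigenvalues of a lift of the geometric Frobenius are Weil numbers. Let $\gr_iA$ be the sum of the generalized eigenspaces of weight $i$, so that $N(\gr_iA)\subset\gr_{i-2}A$. We call $A$ \emph{pure of weight $w$} if
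$$N^i:\gr_{w+i}A\longrightarrow\gr_{w-i}A$$
is bijective for every $i\ge0$. In that case a Jordan block of $N$ of size $s$ occupies the weights $w-s+1,\,w-s+3,\dots,w+s-1$, and the number of such blocks is
\begin{equation}\label{blocks}
\dim\gr_{w+s-1}A-\dim\gr_{w+s+1}A.
\end{equation}
By the snake lemma, the pure representations of weight $w$ are stable under kernels, cokernels and extensions.

\begin{lemma}\label{constituents}
Let $W$ be an $\ell$-adic representation of $G_K$ which is Hodge--Tate above $\ell$, and which at almost all primes is unramified with Frobenius eigenvalues of weight $w$. Suppose that $W$ is pure of weight $w$ at a place $v\nmid\ell$. Then so is every constituent of $W$, and the Jordan blocks of $W$ at $v$ are those of its constituents taken together. In particular, a block of size $s$ yields a constituent of dimension at least $s$.
\end{lemma}

\begin{proof}
Let $A\subset W$ be a subrepresentation. The character $\det A$ is Hodge--Tate, so it comes from an algebraic Hecke character \cite[Ch.~III]{Serre}. Its weight is $w\dim A$ at almost all primes, and hence also at $v$. Thus
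$$\sum_{i>0}i\,(\dim\gr_{w+i}A-\dim\gr_{w-i}A)=0.$$
Since $N^i$ is injective on $\gr_{w+i}A$, no term of this sum is positive. So all terms vanish and $A$ is pure. Apply this to the steps of a composition series, and note that (\ref{blocks}) is additive.
\end{proof}

\subsection{The extreme weights}
The following case of the weight-monodromy conjecture is well known.

\begin{lemma}\label{extreme}
Let $Z$ be a smooth projective variety of dimension $n$ over $F$, and let $A$ be a direct summand of $H^n(Z)$. Then $N^n:\gr_{2n}A\to\gr_0A$ is bijective.
\end{lemma}

\begin{proof}
By de Jong's theorem \cite{dJ} we may assume that $Z$ has a projective strictly semistable model and that $A=H^n(Z)$. Let $\delta$ be the coboundary map from $(n-1)$-cochains to $n$-cochains on the dual complex of the special fiber. The weight spectral sequence \cite{RZ} identifies $\gr_0A$ with $\coker\delta$ and $\gr_{2n}A$ with $(\ker\delta^t)(-n)$, and $N^n$ is induced by $\pm1$ on $n$-cochains. The matrix $\delta$ is rational. Over $\Q$ the space $\ker\delta^t$ is the orthogonal complement of the image of $\delta$ for a positive definite form, so it maps bijectively to $\coker\delta$.
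\end{proof}

\section{Monodromy of Scholl representations}

\subsection{Scholl representations}\label{scholl}
Suppose first that $\G\subset\G(12)$. Let $i:Y\to X$ be the inclusion of the modular curve of $\G$ in its compactification, and let $\pi:E\to Y$ be the pullback of the universal elliptic curve of level $12$. Put
$$V=\mathrm{Sym}^kR^1\pi_*\La,\qquad W_\kappa(\G)=H^1(X,i_*V).$$
This representation is a direct summand of $H^{k+1}(Z)$ for a smooth projective variety $Z$ of dimension $k+1$ over a number field \cite{Sch90, Sch96}. In particular it is Hodge--Tate, and it has weight $k+1$ at almost all primes.

For general $\G$, choose $\G'\subset\G\cap\G(12)$ normal in $\SL$, and put $H=\SL/\G'$. This group acts on $W_\kappa(\G')$, and $-1$ acts by $(-1)^\kappa$. Then $W_\kappa(\G)$ is the subspace fixed by $\G$. On an open subgroup of the Galois group it agrees with the representation of \cite{Sch85}. For a representation $\theta$ of $H$ we also set
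$$W_\kappa(\theta)=\mathrm{Hom}_H(\theta,W_\kappa(\G')).$$
If $\G$ is a congruence subgroup, then $W_\kappa(\G)$ is potentially of $\GL$-type by Deligne \cite{De}.

\subsection{The cuspidal region}
For the rest of \S3 let $\G\subset\G(12)$, fix a place $v$ above $p\ne\ell$, and write $W=W_\kappa(\G)$. The \emph{cuspidal region} is the open subset
$$U=\{|j|>1\}$$
of the analytic curve attached to $X$ over $\C_p$. Let $U^\circ$ be $U$ without the cusps. The Tate parameter $q$ is a finite map from $U$ to the open unit disc $D$, and it is \'etale over the punctured disc $D^*$.

Over a sufficiently large $p$-adic field $F$, choose a regular semistable model $\X$ of $X$ such that $j$ extends to a morphism $\X\to\mathbb P^1_{\O_F}$ and the cusps extend to disjoint sections \cite{Liu}. We may assume that the components of the special fiber $\X_s$ are smooth and geometrically irreducible, and that the nodes are rational. Call a component \emph{horizontal} if $j$ is nonconstant on it. Call any other component, or any node, \emph{finite} or \emph{cuspidal} according as the value of $j$ there is finite or infinite. After blowing up smooth points of $\X_s$, every cusp specializes to a cuspidal component.

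Let $a_C$ be the multiplicity of a component $C$ in the divisor of $1/j$. It is positive if $C$ is cuspidal and zero otherwise. Every point of $\X_s$ with $j=\infty$ lies on a cuspidal component, and $U$ is the tube of the union of these components. Let $\mathcal G$ be their dual graph, and define
\begin{itemize}
\item $c$, the number of cusps;
\item $h$, the number of connected components of $\mathcal G$, or equivalently of $U$;
\item $b$, the first Betti number of $\mathcal G$;
\item $g$, the sum of the genera of the cuspidal components;
\item $e$, the number of nodes joining a cuspidal component to a horizontal one.
\end{itemize}
These numbers depend only on $U$; for instance $e$ is the number of its ends. Every connected component of $U$ maps onto $D$, so it has at least one cusp and at least one end. It is an open disc if and only if it contributes $0$ to $g$ and $b$, and $1$ to $e$.

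\begin{theorem}\label{local}
The representation $W_\kappa(\G)$ is pure of weight $\kappa-1$ at $v$. Its monodromy operator is the direct sum of
\begin{itemize}
\item[(a)] $b+e-h$ Jordan blocks of size $\kappa$,
\item[(b)] $2g$ Jordan blocks of size $\kappa-1$,
\item[(c)] $b+c-h$ Jordan blocks of size $\kappa-2$,
\end{itemize}
and further blocks of size at most $2$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Nearby cycles}
We first describe $V$ near the special fiber. Let $n_0\in\{3,4\}$ be prime to $p$, and recall that the modular curve of level $n_0$ has good reduction at $p$ \cite{KM}.

Let $\X^f\subset\X$ be the open subscheme on which $j$ is regular. It is normal, so it maps to the integral affine modular curve of level $n_0$. Hence $E$ extends to an elliptic curve over $\X^f$, and $V$ extends to a lisse sheaf on $\X^f$.

Over $U^\circ$ the curve $E$ is the Tate curve with parameter $q$, because this is so at level $n_0$. Thus $R^1\pi_*\La$ is the extension of $\La(-1)$ by $\La$ defined by the Kummer class of $q$. It follows that on $U^\circ$ the sheaf $V$ has a nilpotent endomorphism $t$, lowering weights by $2$, such that
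\begin{equation}\label{tate}
t^iV/t^{i+1}V=\La(i-k)\quad(0\le i\le k),
\end{equation}
and over the maximal unramified extension of $F$ the monodromy of $V$ is $\exp(\tau_q t)$. Since $qj$ is a principal unit, $q$ may be replaced here by $1/j$.

The stalk of the nearby cycles $R\Psi(i_*V)$ at a point of $\X_s$ is the cohomology of the tube of that point \cite{Ber96}. This tube is an open disc or an open annulus. On it $V$ is constant or a successive extension of constant sheaves, away from at most one cusp. We obtain the following.

On the complement of the nodes and cusps in a component $C$, the sheaf $R^0\Psi$ is lisse. Let $V_C$ be its direct image on $C$. The sheaf $R^1\Psi$ is supported at the nodes. At a node $x$, the stalks of $R^0\Psi$ and $R^1\Psi$ are $V^x$ and $V_x(-1)$, where $V^x$ and $V_x$ are the invariants and coinvariants of the monodromy of $V$ around the annulus. There is an exact sequence
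$$0\to R^0\Psi\to\bigoplus_CV_C\to\bigoplus_xV^x\to0.$$
The spectral sequence of nearby cycles therefore gives a filtration of $W$ whose successive quotients, from the bottom, are
\begin{equation}\label{filtration}
\begin{aligned}
W^0&=\coker\Big(\bigoplus_CH^0(C,V_C)\to\bigoplus_xV^x\Big),\\
W^1&=\bigoplus_CH^1(C,V_C),\\
W^2&=\ker\Big(\bigoplus_xV_x(-1)\to\bigoplus_CH^2(C,V_C)\Big).
\end{aligned}
\end{equation}
The maps in the first and last lines are transposes of each other under Poincar\'e duality.

If $C$ is horizontal, the geometric monodromy of $E$ on $C$ is open in $\mathrm{SL}_2(\Z_\ell)$ by Igusa's theorem. As $k\ge1$, we get $H^0(C,V_C)=H^2(C,V_C)=0$. So each of the three quotients splits as $W^i=W^i_c\oplus W^i_f$. Here $W^i_c$ involves only cuspidal components and nodes, and $W^i_f$ involves only the others. Moreover $W^2_c$ is the dual of $W^0_c$ twisted by $\La(-k-1)$.

For a cuspidal component $C$, let $u_C$ be the rational function on $C$ induced by $1/(\varpi^{a_C}j)$. Since $\tau_q=a_C\tau_\varpi+\tau_{u_C}$ along $C$, the sheaf $V_C$ has geometric monodromy $\exp(\tau_{u_C}t)$, and
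\begin{equation}\label{Nat}
N=a_C\,t\quad\text{on }V_C,\qquad a_C>0.
\end{equation}
Call $C$ \emph{flat} if $u_C$ is constant. Call a cuspidal node $x\in C\cap C'$ \emph{flat} if $a_C=a_{C'}$; both components are then cuspidal. The order of $u_C$ at such a node, flat or not, is $a_{C'}-a_C$. So the zeros and poles of $u_C$ are exactly the cusps and the nonflat nodes on $C$. Let $m_C$ be their number.

\begin{lemma}\label{components}
For a cuspidal component $C$, the representation $H^1(C,V_C)$ is pure of weight $k+1$. It consists of $2g(C)$ blocks of size $k+1$ together with, if $C$ is not flat, $m_C-2$ blocks of size $k$.
\end{lemma}

\begin{proof}
If $C$ is flat, then $V_C$ is geometrically constant, and the claim follows from (\ref{tate}) and (\ref{Nat}). Otherwise let $C_0$ be the affine curve obtained by removing the zeros and poles of $u_C$. Filter $V_C$ on $C_0$ by the powers of $t$. The first differential of the resulting spectral sequence is the cup product with the Kummer class $[u_C]$, which is injective on $H^0(C_0)$. Since $H^2(C_0)=0$, there are no further differentials. Hence $H^1(C_0,V_C)$ has graded pieces
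$$H^1(C_0)(-k)\qquad\text{and}\qquad\big(H^1(C_0)/[u_C]\big)(i-k)\quad(1\le i\le k),$$
and $t$ induces the obvious maps between them.

The subspace $H^1(C,V_C)$ is the kernel of the residue map to $\La(-k-1)^{m_C}$, so it is the part of weight less than $2k+2$. Now $H^1(C_0)$ is an extension of $\La(-1)^{m_C-1}$ by $H^1(C)$, and $[u_C]$ has nonzero image in the former. Therefore $H^1(C,V_C)$ has dimension $2g(C)$ in each of the weights $1,3,\dots,2k+1$, and dimension $m_C-2$ in each of the weights $2,4,\dots,2k$. The map $t$ is bijective between consecutive terms of each string. We conclude by (\ref{Nat}).
\end{proof}

Let $n_1$ be the number of flat components and $n_2$ the number of flat nodes.

\begin{lemma}\label{nodes}
The representation $W^0_c$ has a subrepresentation of weight $0$ and dimension $b+e-h$. The quotient is pure of weight $k+1$ and consists of $n_2-n_1$ blocks of size $k$.
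\end{lemma}

\begin{proof}
For a flat component or node, the corresponding term $H^0(C,V_C)$ or $V^x$ is a full stalk of $V$, and $N$ acts on it as a positive multiple of $t$. For the other cuspidal components and nodes, the term is $t^kV=\La$. Thus the two-term complex defining $W^0_c$ has a subcomplex
$$\La^{\{\text{cuspidal components}\}}\longrightarrow\La^{\{\text{cuspidal nodes}\}}$$
of weight $0$. Its differential is injective, since every connected component of $U$ has an end. Its cokernel therefore has dimension $(b-h)+e$. The quotient complex is
$$\bigoplus_{C\text{ flat}}V/t^kV\longrightarrow\bigoplus_{x\text{ flat}}V/t^kV.$$
This map is injective too, because $\X_s$ is connected and flat components meet only cuspidal ones, so that each maximal connected union of flat components meets a nonflat one. Every summand $V/t^kV$ is a single block with weights $2,4,\dots,2k$. The cokernel is therefore pure of weight $k+1$, with $n_2-n_1$ such blocks.
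\end{proof}

\begin{lemma}\label{finite}
Let $W'$ be the kernel of $W\to W^2_c$. It has a subrepresentation $W''$ which is an extension of $W^1_c$ by $W^0_c$, such that $W'/W''$ is pure of weight $k+1$ with blocks of size at most $2$.
\end{lemma}

\begin{proof}
Let $W''$ be the kernel of the restriction map
$$r:W'\longrightarrow H^1(\X^f_s,R\Psi V).$$
The target has a filtration like (\ref{filtration}), with bottom step $W^0_f$, and $r$ respects the filtrations. On graded pieces $r$ kills $W^0_c$ and $W^1_c$, maps $W^0_f$ onto the bottom step, and is injective on $W^0_f$, $W^1_f$ and $W^2_f$. So $W''$ has the stated form, and $r(W')$ has graded pieces $W^0_f$, $W^1_f$, $W^2_f$. These have weights $k$, $k+1$, $k+2$, the second by Deligne's theorem \cite{Weil2}.

As $V$ is lisse on $\X^f$, the Picard--Lefschetz formula \cite[Exp.~XV]{SGA7} applies. It says that $N$ acts on $r(W')$ through the map $W^2_f\to W^0_f$ induced, up to a global sign, by the identity of $\bigoplus_xV^x$, where $x$ runs over the finite nodes. Group the finite components and nodes according to their image point on the special fiber of the modular curve of level $n_0$. On each group $V$ is constant, with stalk $S$ say. The group contributes $S\otimes\coker\delta$ to $W^0_f$ and $S(-1)\otimes\ker\delta^t$ to $W^2_f$, where $\delta$ is the signed incidence matrix from its components to its nodes. The map $\ker\delta^t\to\coker\delta$ is bijective, as in Lemma \ref{extreme}.
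\end{proof}

\subsection{Proof of Theorem \ref{local}}
The representation $W$ is filtered with successive quotients $W^0_c$, $W^1_c$, $W'/W''$ and $W^2_c$. Apply the three lemmas, together with the dual of Lemma \ref{nodes}. We find that $W$ has a subrepresentation of weight $0$ and a quotient of weight $2k+2$, each of dimension $b+e-h$. The subquotient $P$ between them is an extension of pure representations of weight $k+1$, with all weights in $[1,2k+1]$. So $N^i:\gr_{k+1+i}W\to\gr_{k+1-i}W$ is bijective for $i\le k$. It is bijective for $i=k+1$ by Lemma \ref{extreme} and \S\ref{scholl}. Hence $W$ is pure.

Besides the blocks of $W'/W''$, the representation $P$ has $2g$ blocks of size $k+1$ and
$$n_3=\sum_{C\text{ not flat}}(m_C-2)+2(n_2-n_1)$$
blocks of size $k$. Let $d_C$ be the number of nodes and cusps on $C$. Each flat node lies on two cuspidal components, so
$$n_3=\sum_{C\text{ cuspidal}}(d_C-2)=2(b-h)+e+c.$$
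By (\ref{blocks}), adjoining the weights $0$ and $2k+2$ replaces $b+e-h$ of these blocks by blocks of size $k+2$. There remain $b+c-h$ of size $k$. \qed

\section{Galois representations and the congruence property}

\subsection{Unbounded denominators and the cuspidal region}
Let $\M(\G)$ be the graded ring of modular forms of integral weight for $\G$ which are holomorphic on the upper half plane, are meromorphic at the cusps, and have algebraic Fourier coefficients. We use the following theorem.

\begin{theorem}[Calegari, Dimitrov and Tang {\cite[Theorem 1.0.1]{CDT}}]\label{UBD}
If the Fourier coefficients at $\infty$ of a form in $\M(\G)$ lie in the ring of integers of a number field, then the form is modular for a congruence subgroup.
\end{theorem}

(The theorem is stated in \cite{CDT} over $\Z$ and extended there to number fields in a remark.)

Let $\G'\subset\G(12)$ be normal in $\SL$, with quotient $H$. The ring $\M(\G')$ is an \'etale Galois extension, with group $H$, of $\M(\SL)=\Qb[E_4,E_6,\Delta^{-1}]$. The latter ring classifies elliptic curves with a nonzero differential. For a place $v$, pull this cover back along the Tate curve over $D^*$. We obtain an $H$-torsor
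$$\widetilde U\longrightarrow D^*.$$
A point of $\widetilde U$ is a point of $U^\circ$, formed for $\G'$, together with an isomorphism of the fiber of $E$ with the Tate curve. So $\widetilde U$ consists of two copies of $U^\circ$, interchanged by $-1$.

Expansion at $\infty$ singles out one puncture of $\widetilde U$ above $q=0$, and its stabilizer is $\langle T\rangle$. Let $H_v\supset\langle T\rangle$ be the stabilizer of the connected component containing this puncture. As $H$-sets, the punctures and the connected components of $\widetilde U$ are $H/\langle T\rangle$ and $H/H_v$.

\begin{prop}\label{generation}
The subgroup of $H$ generated by all the $H_v$ is the image of a congruence subgroup containing $\G'$.
\end{prop}

\begin{proof}
Let $\G^\dagger\subset\SL$ be the inverse image of this subgroup, and let $f\in\M(\G^\dagger)$ be homogeneous. Multiplying $f$ by a positive integer and a power of $\Delta$, we may assume that it is integral over $\overline\Z[E_4,E_6]$. Then for every $v$, the form $f$ defines an analytic function on $\widetilde U$ of absolute value at most $1$. Its restriction to the distinguished component is invariant under $H_v$, so it descends to $D^*$. The Laurent series of this function is the Fourier expansion of $f$ at $\infty$, whose coefficients are therefore integral at $v$.

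These coefficients lie in a number field, and $v$ is arbitrary. By Theorem \ref{UBD}, $f$ is a congruence form. The ring $\M(\G^\dagger)$ is finitely generated, so it is fixed by some $\G(M)$. By Galois theory, $\G(M)\subset\G^\dagger$.
\end{proof}

The next result is an equivariant form of part of Theorem \ref{local}.

\begin{prop}\label{inequality}
Let $\theta$ be a representation of $H$ with $\theta(-1)=(-1)^\kappa$, and let $v\nmid\ell$. Then $W_\kappa(\theta)$ has at least $\dim\theta^T-\dim\theta^{H_v}$ Jordan blocks of size at least $\kappa-2$ at $v$.
\end{prop}

\begin{proof}
The representation $W_\kappa(\theta)$ is pure, being a direct summand of a sum of copies of $W=W_\kappa(\G')$. A block containing the weight $2k$ has size at least $k$. So it is enough to show that
$$\dim\gr_{2k}W_\kappa(\theta)\ge\dim\theta^T-\dim\theta^{H_v}.$$

We use the \'etale cohomology of analytic curves \cite{Ber93}. There is an exact sequence
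$$H^1_c(U^\circ,V)\to H^1(U^\circ,V)\to\bigoplus_BH^1(B,V),$$
where $B$ runs over small punctured discs at the cusps and thin annuli at the ends of $U$. On each $B$ the function $q$ has nonzero winding number, so $H^1(B,V)=\La(-k-1)$, which has weight $2k+2$. The first map factors through $W$. Hence $\gr_{2k}W$ maps onto $\gr_{2k}H^1(U^\circ,V)$.

Now $H^1(U^\circ,V)$ is the $(-1)^k$-eigenspace of $-1$ on $H^1(\widetilde U,V)$. On $\widetilde U$ the sheaf $V$, with its $H$-action, is pulled back from $D^*$. Since $H^2(\widetilde U)=0$, the group $H^1(\widetilde U,V)$ maps onto $H^1(\widetilde U,V/t^2V)$. By (\ref{tate}) there is an exact sequence
$$H^0(\widetilde U)(-k)\to H^1(\widetilde U)(1-k)\to H^1(\widetilde U,V/t^2V).$$
The first term is $\La(-k)^{H/H_v}$. The residues at the punctures map the second term onto $\La(-k)^{H/\langle T\rangle}$, because filling in the punctures gives a curve with no proper component, whose $H^2$ vanishes. Both of these spaces have weight $2k$. Applying $\mathrm{Hom}_H(\theta,\cdot)$ gives the inequality.
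\end{proof}

\subsection{Constituents of large dimension}

\begin{theorem}\label{main}
Let $\theta$ be a representation of $\SL$ with finite image, on which $-1$ acts by a sign $\epsilon$. Suppose that no principal congruence subgroup acts trivially on $\theta^T$. Then there is a place $v$, above a prime $p$, with the following property. For every $\kappa\ge3$ with $(-1)^\kappa=\epsilon$ and every $\ell\ne p$, the representation $W_\kappa(\theta)$ has a constituent whose monodromy operator at $v$ has a Jordan block of size at least $\kappa-2$.
\end{theorem}

The hypothesis holds for every irreducible $\theta$ with noncongruence kernel and $\theta^T\neq0$.

\begin{proof}
By Proposition \ref{generation}, the groups $H_v$ cannot all fix $\theta^T$. So $\theta^{H_v}\ne\theta^T$ for some $v$. Now apply Proposition \ref{inequality} and Lemma \ref{constituents}.
\end{proof}

Let $c_\kappa(\G)$ be the number of cusps of $\G$ if $\kappa$ is even. If $\kappa$ is odd, let it be the number of regular cusps, understood to be $0$ when $-1\in\G$.

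\begin{cor}\label{cusps}
Suppose that $c_\kappa(\G)>c_\kappa(\G^c)$. Then there is a prime $p$, depending only on $\G$ and the parity of $\kappa$, such that $W_\kappa(\G)$ has a constituent of dimension at least $\kappa-2$ for every $\ell\ne p$.
\end{cor}

\begin{proof}
Let $\theta$ be the space of functions on $\G\backslash\SL$ on which $-1$ acts by $(-1)^\kappa$. Then $W_\kappa(\theta)=W_\kappa(\G)$ and $\dim\theta^T=c_\kappa(\G)$. A function in $\theta$ fixed by a principal congruence subgroup is a function on $\G^c\backslash\SL$. If this held for all of $\theta^T$, we would have $c_\kappa(\G)=c_\kappa(\G^c)$. So Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Let $\kappa\ge5$ in Corollary \ref{cusps}. By the Chebotarev density theorem, over no number field can the Frobenius polynomials of $W_\kappa(\G)$ be the products of those of finitely many representations of degree at most two. Thus the congruences of \cite{ASD} cannot be governed on the whole of $S_\kappa(\G)$ by Hilbert modular forms, as they are in \cite{ALLL}.
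\end{remark}

For an arbitrary $\G$, fix a multiple $M$ of $12$ such that $T^M$ acts trivially on $\G\backslash\SL$. Every cusp of $\G\cap\G(M)$ is then regular of width $M$.

\begin{theorem}\label{criterion}
The following are equivalent.
\begin{itemize}
\item[(1)] $\G$ is a congruence subgroup.
\item[(2)] $W_5(\G\cap\G(M))$ is potentially of $\GL$-type for every $\ell$.
\item[(3)] $W_4(\G\cap\G(n))$ is potentially of $\GL$-type for every $n$ and every $\ell$.
\end{itemize}
More precisely, if $\G$ is noncongruence, there is a prime $p$ such that for all $\kappa\ge3$ and all $\ell\ne p$:
\begin{itemize}
\item[(a)] $W_\kappa(\G\cap\G(M))$ has a constituent of dimension at least $\kappa-2$;
\item[(b)] $W_\kappa(\G\cap\G(Mm))$ has a constituent of dimension at least $\kappa-1$, for every prime $m\nmid pM$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (1) implies (2) and (3) by Deligne's theorem, so it is enough to prove (a) and (b). Put $\G_*=\G\cap\G(M)$. Then $\G_*\subsetneq\G_*^c\subset\G(M)$, and all cusps of these groups have width $M$. Hence $\G_*$ has more cusps than $\G_*^c$.

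Take $\theta$ as in the proof of Corollary \ref{cusps}, for $\G_*$ and even weight. Then $\dim\theta^T=c$ and $\dim\theta^{H_v}=h$, where $c$ and $h$ refer to the cuspidal region of $\G_*$ at $v$. So $c>h$ at some place $v$, say above $p$. Part (a) follows from Theorem \ref{local}(c) and Lemma \ref{constituents}.

For (b), let $U_0$ be a connected component of that region containing at least two cusps. The function $q^{1/M}$ on $U_0$ has a simple zero at each cusp. So the cover $U_1\to U_0$ obtained by extracting its $m$-th root is connected, and it is a component of the cuspidal region of $\G\cap\G(Mm)$. It has an automorphism $\sigma$ of order $m$ with at least two fixed points.

Suppose that $U_1$ is an open disc. In a coordinate centered at one fixed point,
$$\sigma(z)=\zeta z+\alpha_2z^2+\cdots,\qquad|\alpha_i|\le1,$$
where $\zeta$ is a primitive $m$-th root of unity. Since $m\ne p$ we have $|\zeta-1|=1$, so $\sigma(z)-z$ vanishes only at $z=0$. This is a contradiction. Therefore $g>0$ or $b+e-h>0$ for $\G\cap\G(Mm)$, and Theorem \ref{local} gives a block of size at least $\kappa-1$. Lemma \ref{constituents} completes the proof.
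\end{proof}

\subsection{The primes in the denominators}
Theorem \ref{UBD} does not say which primes occur in the denominators. They can be read off from a single Galois representation. Say that $\G$ has \emph{bounded denominators at $v$} if, for all $f\in\M(\G)$ and $\gamma\in\SL$, the Fourier coefficients of $f|\gamma$ are bounded at $v$.

\begin{theorem}\label{denominators}
Let $\kappa\ge5$ and $v\nmid\ell$. Then $\G$ has bounded denominators at $v$ if and only if $N^2=0$ on $W_\kappa(\G\cap\G(M))$ at $v$.
\end{theorem}

\begin{proof}
Let $D_M$ be the disc with coordinate $q^{1/M}$, and let $U$ be the cuspidal region of $\G\cap\G(M)$. Each connected component of $U$ is a finite \'etale cover of $D_M$, of degree equal to its number of cusps. So if $c=h$, then $U$ is a union of discs and all three numbers in Theorem \ref{local} vanish. If $c>h$, there is a block of size $\kappa-2\ge3$. Thus $N^2=0$ if and only if $c=h$.

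Choose $\G'\subset\G\cap\G(M)$ normal in $\SL$. The pullback of $\widetilde U/\G$ to the punctured disc $D_M^*$ extends to a finite \'etale cover of $D_M$. As $\G(M)$ is normal in $\SL$, the components of this cover are, up to isomorphism and repetition, those of $U$. So $c=h$ if and only if the cover is trivial.

The formal sections of the cover at the origin are the expansions $f\mapsto f|\gamma$ of $\M(\G)$. If the cover is trivial, these expansions converge on $D_M^*$, and they are bounded by the integrality argument in Proposition \ref{generation}. Conversely, bounded expansions converge on $D_M^*$. They give a section through every point above the origin, so the cover is trivial.
\end{proof}

\section{Applications}

\subsection{Old cases in higher weight}
Let $\G_n\subset\G^1(5)$ be the groups of \cite{LLY, ALL, Long, ALLL}. The modular curve of $\G^1(5)$ has genus zero and four cusps, all regular. The curve of $\G_n$ is obtained by extracting the $n$-th root of a Hauptmodul $y$ whose zero and pole are cusps. Thus $W_\kappa(\G_n)$ is the sum of eigenspaces $W_\kappa(\chi)$, indexed by the characters $\chi$ of the cyclic group $\G^1(5)/\G_n$. In weight $3$ the eigenspaces with $\chi\ne1$ have dimension two. In higher weight we can control every constituent.

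\begin{theorem}\label{old}
Suppose that the order of $\chi$ is divisible by a prime $p\ne5$, and let $\ell\ne p$. At every place above $p$, the monodromy operator of $W_\kappa(\chi)$ consists of two Jordan blocks of size $\kappa-2$. Hence each constituent has dimension $\kappa-2$ or $2(\kappa-2)$. For $\kappa\ge5$, none is of $\GL$-type.
\end{theorem}

\begin{proof}
The open modular curve has Euler characteristic $-2$, and $\chi$ is unramified at exactly two cusps. So $\dim W_\kappa(\chi)=2(k+1)-2=2k$. Let $\theta$ be the $(-1)^\kappa$-eigenspace of $-1$ in the representation of $\SL$ induced from $\chi$. Then $W_\kappa(\theta)=W_\kappa(\chi)$ and $\dim\theta^T=2$.

The curve of $\G^1(5)$ has good reduction at $p$. Its cuspidal region consists of the four residue discs of the cusps, and over them the universal curve is the Tate curve. The local system $\chi$ is ramified on two of these discs. On each of the other two, $y$ is a constant multiple of $1+z$, where $z$ is a coordinate identifying the disc with $D$. Since $(1+z)^{1/p}$ does not converge on $D$, the local system is nontrivial there as well. Hence $\theta^{H_v}=0$.

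By Proposition \ref{inequality} there are two blocks of size at least $k$, and they fill the space. The statement on constituents follows from Lemma \ref{constituents}.
\end{proof}

\begin{remark}
The bound in Corollary \ref{cusps} is sharp. Scholl's group $\G_{43}$ has two cusps, its congruence closure is the full modular group, and the noncongruence part of $W_\kappa(\G_{43})$ has dimension exactly $\kappa-2$ for every even $\kappa\ge4$ \cite{Sch06}.

The hypothesis on cusps cannot be omitted. Let $\G\subset\G_0(2)$ be the subgroup fixing $(\Delta(2z)/\Delta(z))^{1/5}$. This function has unbounded denominators, so $\G$ is noncongruence, and it has two cusps as $\G_0(2)$ does. The curve $X_0(2)$ has one elliptic point, whose stabilizer fixes a three-dimensional subspace of $\mathrm{Sym}^4$. By the Euler characteristic formula, each nontrivial character of $\G_0(2)/\G$ contributes a piece of dimension $5-3=2$ to $W_6(\G)$. So $W_6(\G)$ is potentially of $\GL$-type. This is why a level has to be added in Theorem \ref{criterion}.
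\end{remark}

\subsection{Most forms have large constituents}

\begin{theorem}\label{density}
For every $\G$ and every $\varepsilon>0$, there are a subgroup $\G''\subset\G$ of finite index and a prime $p$ with the following property. For all $\kappa\ge3$ and all $\ell\ne p$, the constituents of $W_\kappa(\G'')$ of dimension at least $\kappa-1$ have total dimension at least $(1-\varepsilon)\dim W_\kappa(\G'')$.
\end{theorem}

\begin{proof}
Choose $\G'\subset\G\cap\G(12)$ normal in $\SL$, with cusp width $2r$ where $r>2/\varepsilon$. Its modular curve is a Galois cover of the $\lambda$-line $X(2)$, of degree $d$ say, with ramification index $r$ at the cusps. Choose a prime $p>2/\varepsilon$ which does not divide $[\SL:\G']$. Let $\G''$ be the subgroup of $\G'$ fixing $y=\lambda^{1/p}$. Its open modular curve has Euler characteristic $-pd$, so
\begin{equation}\label{total}
\dim W_\kappa(\G'')\le(\kappa-1)\,pd.
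\end{equation}

Fix a place above $p$. The disc $|1-\lambda|<1$ lies in the cuspidal region of $X(2)$. Over this disc, the curve of $\G'$ is a Galois cover of degree prime to $p$, ramified only at the center. It therefore consists of $d/r$ copies of the Kummer cover $s^r=1-\lambda$ \cite[\S6.3]{Ber93}. So the cuspidal region of $\G''$ has $d/r$ components isomorphic to the subset $|s|<1$ of the smooth projective curve
$$C:\quad y^p+s^r=1,$$
which has genus $(p-1)(r-1)/2$.

Put $z=y-1$. The complement of this subset is given by $|z|\ge1$. There we have $s^r=-z^p(1+\eta)$ with $|\eta|<1$. Since $p\nmid r$, the function $1+\eta$ has an $r$-th root, and the complement is a closed disc with coordinate $z^{-1/r}$. The curve $C$ is a quotient of a Fermat curve, so its Jacobian has complex multiplication and potentially good reduction. Hence each of the $d/r$ components contributes the full genus of $C$ to $g$.

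By Theorem \ref{local}(b) there are at least $d(p-1)(1-1/r)$ blocks of size $\kappa-1$. By Lemma \ref{constituents} they lie in constituents of dimension at least $\kappa-1$. In view of (\ref{total}), these constituents make up a proportion at least
$$(1-1/p)(1-1/r)>1-\varepsilon.\qedhere$$
\end{proof}

Applying the theorem repeatedly, we obtain a cofinal tower of subgroups of $\SL$ along which the constituents of $\GL$-type have density zero in every weight $\kappa\ge4$. As the primes $p$ can be chosen to tend to infinity, this holds for each fixed $\ell$.

\end{document}
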